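\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Xsf}{\mathsf{X}}
\newcommand{\Ysf}{\mathsf{Y}}
\newcommand{\Esf}{\mathsf{E}}
\newcommand{\Gsf}{\mathsf{G}}
\newcommand{\Lsf}{\mathsf{L}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\set}[1]{\left\{#1\right\}}

\title{Mixing on Light Edges: A Short Proof of the Spectral Bound
  on the Shape Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(X,Y)$ be a uniformly random edge of a biregular bipartite graph.
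Matveev and Romashchenko bounded the shape function of this pair,
\[
  \sup_W\set{\alpha H(X|W)+\beta H(Y|W)-I(X:Y|W)},
\]
in terms of the second eigenvalue of the graph, with an error
$O(\log H(XY))$.

We give a self-contained proof of about one page. Beyond basic linear
algebra it needs only the inequalities of Jensen and Cauchy--Schwarz.
It reduces the error to $\log 4$, and it applies to every biregular
bipartite graph that is not complete. The applications to
entanglement, to balanced expanders and to a question of Zhen Zhang
follow, each with a constant error.
\end{abstract}

\section{Introduction}\label{s:intro}

Two random variables can have large mutual information although no
third variable represents it, even approximately. The study of this
phenomenon began with the two notions of common information due to
G\'acs and K\"orner~\cite{GK73} and to Wyner~\cite{Wyn75}. Finer ways to
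measure it were introduced by Zhang~\cite{Zha03} and by Prabhakaran and
Prabhakaran~\cite{PP14}. The endpoints of a random edge of an expander
are a natural example; see~\cite{CRZ24} for the setting of Kolmogorov
complexity. For Shannon entropy, Matveev and Romashchenko conjectured a
quantitative statement in~\cite{MR26a}, and in~\cite{MR26b} they deduced
it from a spectral bound on the shape function. That bound is the main
result of~\cite{MR26b}. The purpose of this article is to prove it
simply.

\subsection{The shape function of a pair supported on a graph}

The \emph{shape function} of a pair $(X,Y)$ is defined
in~\cite{MR26b}, for $\alpha,\beta\in[0,1]$, by
\[
  \Scal(X,Y)(\alpha,\beta)
  :=\sup_W\set{\alpha H(X|W)+\beta H(Y|W)-I(X:Y|W)},
\]
where $W$ runs over the random variables jointly distributed with the
pair. We say that $(X,Y)$ is \emph{uniformly supported} on a biregular
bipartite graph $\Gsf$ if $X$ and $Y$ are the left and right endpoints
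of a uniformly random edge. Let $d_1,d_2$ be the left and right degrees
of $\Gsf$, and let $\lambda_1\geq\lambda_2\geq\dots$ be its eigenvalues.
We prove the following, see Theorem~\ref{th:main}.

\begin{theoremA}\label{th:A}
  Let $(X,Y)$ be uniformly supported on a biregular bipartite graph
  that is not complete. For all $\alpha,\beta\geq0$ with
  $\alpha+\beta\leq1$,
  \[
    \Scal(X,Y)(\alpha,\beta)\leq
    \max\left\{
      \begin{aligned}
        &\alpha H(X)+\beta H(Y)-I(X:Y),\\
        &\beta H(Y|X)+\alpha\log(\lambda_2^2/d_1),\\
        &\alpha H(X|Y)+\beta\log(\lambda_2^2/d_2)
      \end{aligned}
    \right\}+\log4 .
  \]
\end{theoremA}

In~\cite[Section~6]{MR26b} the last term is $C\log H(XY)$ for a
universal constant $C$, and the graph is \emph{admissible}: it has at
least three edges and density below $1/2$. Such a graph is not complete
and has $H(XY)\geq\log 3$. Hence Theorem~\ref{th:A} contains the
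original theorem, with $C=\log4/\log\log3$.

\subsection{Non-extractable mutual information}

The \emph{entanglement} of a pair is
\[
  \Ecal(X,Y):=\inf_W\set{I(X:Y|W)+I(X:W|Y)+I(Y:W|X)}.
\]
By the inequality of~\cite{MMRV02}, it bounds the amount by which a
quadruple extending $(X,Y)$ can violate the Ingleton inequality.
Evaluating Theorem~\ref{th:A} at one point gives the bound conjectured
in~\cite{MR26a}, with a constant in place of the logarithmic loss
of~\cite{MR26b}; see Corollary~\ref{c:ent}.

\begin{theoremA}\label{th:B}
  For $(X,Y)$ as in Theorem~\ref{th:A},
  \[
    \Ecal(X,Y)\geq
    \min\set{I(X:Y),\,2\log\frac{\lambda_1}{\lambda_2}}-\log64 .
  \]
\end{theoremA}

\subsection{Proof technique and earlier work}

The proof in~\cite{MR26b} applies the Expander Mixing Lemma to sets, so
it must first convert entropies into cardinalities. Each conditional
distribution of $(X,Y)$ is cut into dyadic layers and a tail. The layers
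are split into almost regular pieces by the partition theorem of Alon,
Newman, Shen, Tardos and Vereshchagin~\cite{ANSTV07}. The entropy
profiles of the pieces are then compared with those of subgraphs by
means of support functions.

We do not decompose the distribution. Jensen's inequality bounds the
entropy expression by a sum of weights over the edges. Each weight is a
geometric mean of three terms, so it is at most the largest of them.
Two of these terms can be summed trivially. The edges on which the
remaining term is the largest are handled by a variant of the Expander
Mixing Lemma (Lemma~\ref{l:light}), which takes a few lines to prove.

Several ideas are borrowed. The Jensen step is the easy direction of the
duality between entropy inequalities and Brascamp--Lieb
inequalities~\cite{CC09,LCCV17}. For shape functions this duality was
established by Matveev~\cite{Mat26}, who showed that the shape function
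of a uniform pair is the logarithm of an operator norm of the incidence
matrix. Together with~\cite{MR26b}, his article is the closest earlier
work. The exponents in our geometric mean are the coefficients of a
convex combination used in~\cite[Section~4]{MR26b}. The separation of
light pairs from heavy ones goes back to Kahn and
Szemer\'edi~\cite{FKS89}. Integration over a truncation level is the
device behind the Marcinkiewicz interpolation
theorem~\cite[Chapter~1]{BL76}. The proof of Theorem~\ref{th:A} does not
invoke a result from any of these works.

\subsection{Structure of the article}

Section~\ref{s:prelim} fixes the notation and recalls the Expander
Mixing Lemma with its proof. Section~\ref{s:light} contains the variant
for light edges, and Section~\ref{s:spectral} the proof of
Theorem~\ref{th:A}. Theorem~\ref{th:B} and two further consequences are
derived in Section~\ref{s:applications}.

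\section{Preliminaries}\label{s:prelim}

\subsection{Notation and conventions}

Random variables take finitely many values, and logarithms are natural.
The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ refer to the counting measure.

Throughout, $\Gsf=(\Xsf\sqcup\Ysf,\Esf)$ is a biregular bipartite graph
with $\emptyset\neq\Esf\subsetneq\Xsf\times\Ysf$, and $(X,Y)$ is
uniformly supported on $\Gsf$. We write $xy$ for an edge and
$\rho:=|\Esf|/(|\Xsf||\Ysf|)$ for the density. Then
\begin{equation}\label{eq:dict}
  \begin{gathered}
    H(X)=\log|\Xsf|,\qquad H(Y)=\log|\Ysf|,\qquad I(X:Y)=-\log\rho,\\
    H(Y|X)=\log d_1,\qquad H(X|Y)=\log d_2 .
  \end{gathered}
\end{equation}

\subsection{The Expander Mixing Lemma}

Let $A$ be the $\Xsf\times\Ysf$ incidence matrix of $\Gsf$, and let $J$
be the all-ones matrix of the same size. The positive eigenvalues of
$\Gsf$ are the nonzero singular values of $A$. By biregularity the
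largest is $\lambda_1=\sqrt{d_1d_2}$, with constant singular vectors,
and the corresponding term of the singular value decomposition is
$\rho J$. So the nonzero matrix $A-\rho J$ has Euclidean operator norm
$\lambda_2>0$. Writing $A=\rho J+(A-\rho J)$ we obtain, for non-negative
functions $f$ on $\Xsf$ and $g$ on $\Ysf$,
\begin{equation}\label{eq:eml}
  \sum_{xy\in\Esf}f(x)g(y)
  \leq\rho\,\|f\|_1\|g\|_1+\lambda_2\|f\|_2\|g\|_2 .
\end{equation}
This is the functional form of the Expander Mixing Lemma~\cite{AC88}.

\section{Expander mixing on light edges}\label{s:light}

If we sum only over the edges where $f(x)g(y)$ is dominated by another
product $u(x)v(y)$, then $u$ and $v$ may replace $f$ and $g$ in the
spectral term of~\eqref{eq:eml}.

\begin{lemma}\label{l:light}
  Let $f,u$ be positive functions on $\Xsf$, and let $g,v$ be positive
  functions on $\Ysf$. Let $\Lsf\subset\Esf$ be the set of \emph{light}
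  edges, those with $f(x)g(y)\leq u(x)v(y)$. Then
  \[
    \sum_{xy\in\Lsf}f(x)g(y)
    \leq\rho\,\|f\|_1\|g\|_1+\lambda_2\|u\|_2\|v\|_2 .
  \]
\end{lemma}

\begin{proof}
  Put $a:=(u/f)^2$ and $b:=(g/v)^2$, so that an edge $xy$ is light
  exactly when $b(y)\leq a(x)$. For $t>0$ let
  \[
    f_t:=f\cdot\one_{\set{a\geq t}},\qquad
    g_t:=\frac gb\cdot\one_{\set{b\geq t}} .
  \]
  Then $\int_0^\infty f_t^2\,dt=f^2a=u^2$ and
  $\int_0^\infty g_t^2\,dt=g^2/b=v^2$. Moreover,
  \[
    \int_0^\infty f_t(x)g_t(y)\,dt
    =f(x)g(y)\,\frac{\min\set{a(x),b(y)}}{b(y)},
  \]
  which equals $f(x)g(y)$ on $\Lsf$ and lies between $0$ and $f(x)g(y)$
  on all of $\Xsf\times\Ysf$.

  Apply~\eqref{eq:eml} to $f_t,g_t$ and integrate over $t$. The
  left-hand side gives at least $\sum_{\Lsf}f(x)g(y)$. The first term on
  the right gives at most $\rho\|f\|_1\|g\|_1$. By Cauchy--Schwarz in
  $t$, the second gives at most $\lambda_2\|u\|_2\|v\|_2$.
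\end{proof}

\section{The spectral bound on the shape}\label{s:spectral}

Theorem~\ref{th:A} is symmetric under the exchange of $(X,\alpha,d_1)$
with $(Y,\beta,d_2)$, so it is enough to treat $\alpha\leq\beta$.

\begin{theorem}\label{th:main}
  Let $0\leq\alpha\leq\beta$ and $\alpha+\beta\leq1$. Then
  \[
    \Scal(X,Y)(\alpha,\beta)\leq\log(K+3M),
    \quad\text{where}\quad
    K:=\rho\,|\Xsf|^\alpha|\Ysf|^\beta,\quad
    M:=\lambda_2^{2\alpha}d_1^{\,\beta-\alpha}.
  \]
\end{theorem}

By~\eqref{eq:dict}, $\log K$ and $\log M$ are the first two entries of
the maximum in Theorem~\ref{th:A}. Since $K+3M\leq4\max\set{K,M}$, that
theorem follows.

\begin{proof}
  The expression $\alpha H(X|W)+\beta H(Y|W)-I(X:Y|W)$ is an average
  over the values of $W$, and conditionally on each value $(X,Y)$ is
  still a random edge of $\Gsf$. It therefore suffices to bound
  \[
    \Phi:=\alpha H(X')+\beta H(Y')-I(X':Y')
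  \]
  for a pair $(X',Y')$ with an arbitrary distribution $P$ on $\Esf$. By
  continuity we may assume that $P$ is positive on $\Esf$. Let $p$ and
  $q$ be its marginals, and give the edge $xy$ the weight
  $w(xy):=p(x)^{1-\alpha}q(y)^{1-\beta}$. By Jensen's inequality,
  \begin{align*}
    \Phi&=H(X'Y')-(1-\alpha)H(X')-(1-\beta)H(Y')\\
        &=\sum_{xy\in\Esf}P(xy)\log\frac{w(xy)}{P(xy)}
          \;\leq\;\log\sum_{xy\in\Esf}w(xy).
  \end{align*}

  It remains to show that the total weight is at most $K+3M$. Comparing
  exponents, we see that
  \[
    \frac{w(xy)}{M}
    =\biggl(\frac{\sqrt{p(x)q(y)}}{\lambda_2}\biggr)^{2\alpha}
     \biggl(\frac{p(x)}{d_1}\biggr)^{\beta-\alpha}
     \bigl(p(x)q(y)\bigr)^{1-\alpha-\beta}.
  \]
  The three exponents are non-negative and add up to $1$, so the product
  is at most the largest of the three bases. Thus every edge satisfies
  at least one of
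  \[
    w(xy)\leq\frac{M}{\lambda_2}\sqrt{p(x)q(y)},\qquad
    w(xy)\leq M\,\frac{p(x)}{d_1},\qquad
    w(xy)\leq M\,p(x)q(y).
  \]
  The edges of the first kind are the light edges of
  Lemma~\ref{l:light} for $f=p^{1-\alpha}$, $g=q^{1-\beta}$,
  $u=M\sqrt p/\lambda_2$ and $v=\sqrt q$. Concavity gives
  $\|f\|_1\leq|\Xsf|^\alpha$ and $\|g\|_1\leq|\Ysf|^\beta$, so their
  total weight is at most $K+M$. Each of the other two kinds has total
  weight at most $M$, because $\sum_{\Esf}p(x)/d_1=1$ and
  $\sum_{\Esf}p(x)q(y)\leq1$.
\end{proof}

\begin{remark}
  The three kinds of edges correspond to three bounds on the bilinear
  form of $A-\rho J$, namely $\lambda_2\|f\|_2\|g\|_2$,
  $2d_1\|f\|_1\|g\|_\infty$ and $\|f\|_1\|g\|_1$. One could also bound
  the total weight by applying the Riesz--Thorin theorem twice to these
  estimates. Lemma~\ref{l:light} makes complex interpolation
  unnecessary.
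\end{remark}

\begin{remark}
  Some additive term is needed in Theorem~\ref{th:A}. The incidence
  graph of the Fano plane has $|\Xsf|=|\Ysf|=7$, $d_1=d_2=3$ and
  $\lambda_2=\sqrt2$. At $\alpha=\beta=\frac14$ the maximum in the
  theorem equals $\frac14\log2$, whereas the choice $W=Y$ shows that the
  shape function is at least $\frac14\log3$.
\end{remark}

\section{Applications}\label{s:applications}

The deductions below follow~\cite[Section~7]{MR26b}. We include them to
record the constants that Theorem~\ref{th:A} gives.

\subsection{Spectral bound on the entanglement}

\begin{corollary}\label{c:ent}
  $\Ecal(X,Y)\geq\min\set{I(X:Y),\,2\log(\lambda_1/\lambda_2)}-\log64$.
\end{corollary}

\begin{proof}
  We have $I(X:W|Y)=H(X|Y)-H(X|W)+I(X:Y|W)$, and likewise with $X$ and
  $Y$ exchanged. Since $H(X|Y)+H(Y|X)=2\log\lambda_1$, it follows that
  \[
    \Ecal(X,Y)=2\log\lambda_1-3\,\Scal(X,Y)(\tfrac13,\tfrac13).
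  \]
  By Theorem~\ref{th:A},
  \[
    3\,\Scal(X,Y)(\tfrac13,\tfrac13)
    \leq\max\set{2\log\lambda_1-I(X:Y),\;2\log\lambda_2}+3\log4 .
    \qedhere
  \]
\end{proof}

\subsection{When is the shape function almost minimal?}

Taking $W$ constant, $W=X$ and $W=Y$ shows that the shape function of
any pair is at least
\[
  \Scal_{\min}(X,Y)(\alpha,\beta):=
  \max\left\{
    \begin{aligned}
      &\alpha H(X)+\beta H(Y)-I(X:Y),\\
      &\beta H(Y|X),\quad\alpha H(X|Y)
    \end{aligned}
  \right\}.
\]
A \emph{balanced expander family}, in the sense
of~\cite[Section~4.2]{MR26b}, is a family of graphs that satisfy the
hypothesis of the next corollary with a common constant $c$.

\begin{corollary}
  If $\lambda_2^2\leq c\cdot\min\set{d_1,d_2}$ with $c\geq1$, then on
  all of $[0,1]^2$
  \[
    \Scal(X,Y)\leq\Scal_{\min}(X,Y)+\log(4c).
  \]
\end{corollary}

\begin{proof}
  For $\alpha+\beta\leq1$ this is immediate from Theorem~\ref{th:A}. For
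  $\alpha+\beta\geq1$ and every $W$,
  \begin{align*}
    I(X:Y)-I(X:Y|W)&\leq\min\set{I(X:W),I(Y:W)}\\
                   &\leq\alpha I(X:W)+\beta I(Y:W).
  \end{align*}
  Rearranging gives
  $\Scal(X,Y)(\alpha,\beta)\leq\alpha H(X)+\beta H(Y)-I(X:Y)$.
\end{proof}

\subsection{Zhen Zhang's question}

The same three choices of $W$ show that $\Ecal(X,Y)$ never exceeds
\[
  \min\set{I(X:Y),\,H(X|Y),\,H(Y|X)}.
\]
Zhang's question~\cite{Zha03}, in the form given to it in~\cite{MR26b},
asks which ratios $[H(X):H(Y):I(X:Y)]$ are compatible with equality. We
obtain equality to within eight bits.

We use the construction of Marcus, Spielman and
Srivastava~\cite[Theorem~5.6 and its proof]{MSS15}. For all integers
$k,l\geq3$ and $n\geq1$ it yields, by $n$ successive $2$-lifts of a
complete bipartite graph, a biregular bipartite graph with
\[
  d_1=k,\quad d_2=l,\quad|\Xsf|=2^nl,\quad|\Ysf|=2^nk,\quad
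  \lambda_2\leq\sqrt{k-1}+\sqrt{l-1}.
\]

\begin{corollary}
  For all integers $k,l\geq3$ and $n\geq1$ there is a pair with
  $H(Y|X)=\log k$, $H(X|Y)=\log l$, $I(X:Y)=n\log2$ and
  \[
    \Ecal(X,Y)\geq\min\set{I(X:Y),\,H(X|Y),\,H(Y|X)}-\log256 .
  \]
\end{corollary}

\begin{proof}
  The graph above has $\lambda_1^2=kl$ and
  $\lambda_2^2\leq4\max\set{k,l}$. Hence
  $2\log(\lambda_1/\lambda_2)\geq\log\min\set{k,l}-\log4$, and
  Corollary~\ref{c:ent} applies.
\end{proof}

Given $0<z<\min\set{x,y}$, take $l=\lceil e^{m(x-z)}\rceil$,
$k=\lceil e^{m(y-z)}\rceil$ and $n=\lceil mz/\log2\rceil$. As
$m\to\infty$, the ratios $[H(X):H(Y):I(X:Y)]$ tend to $[x:y:z]$ and
$H(XY)\to\infty$. So for every $\delta>0$ the ratios at which equality
holds to within $\delta\cdot H(XY)$ are dense in the region
$0\leq z\leq\min\set{x,y}$. This recovers the density theorem
of~\cite[Section~7.3]{MR26b}. Our argument does not decide when exact
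equality is possible.

\end{document}
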